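\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\BAut}{\mathbf{Aut}}
\DeclareMathOperator{\BHom}{\mathbf{Hom}}
\DeclareMathOperator{\BIsom}{\mathbf{Isom}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A short proof of the Nori-uniformization criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Borne characterized Nori-uniformizable stacks in terms of essentially finite
vector bundles. We give a short proof of their theorem, based on induced representations
of finite gerbes and Nakayama's lemma.
\end{abstract}

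\maketitle

\section{Introduction}

The purpose of this note is to prove the main theorem of \cite{BB1} by a direct argument
in which only finite gerbes appear.

We first recall the statement and its known proof. Let $\mathfrak X$ be an inflexible and
pseudo-proper algebraic stack of finite type over a field $k$, with finite inertia. It is
called Nori-uniformizable if it has a representable morphism to a finite gerbe. In analogy
with Noohi's criterion for \'etale uniformization \cite[Theorem 6.2]{Noohi}, Biswas and
Borne show that this holds exactly when, at each closed point $x$, every representation of
the residual gerbe $\mathcal G_x$ is a subquotient of the restriction of an essentially
finite vector bundle \cite[Theorem 4.11]{BB1}.

Their argument goes through the Nori fundamental gerbe $\pi_{\mathfrak X/k}$, which is in
general not algebraic, and has four steps. The first, due to Vistoli, shows that if
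$\mathfrak X\to\pi_{\mathfrak X/k}$ is faithful, then so is the morphism to some finite
stage of $\pi_{\mathfrak X/k}$; it uses generic flatness and two nested inductions. The
second tests faithfulness on the gerbes $\mathcal G_x$. The third translates faithfulness of
$$\mathcal G_x\,\longrightarrow\,\pi_{\mathfrak X/k}\otimes_k k(x)$$
into a condition on subquotients, by the theory of bands and a theorem of Saavedra Rivano
on Tannakian categories. The fourth returns from $k(x)$ to $k$. (These are Proposition 4.6,
Lemma 4.10, Proposition D.1 and Lemma 4.12 of \cite{BB1}.) The first step was later
reproved in greater generality, at the suggestion of a referee, in \cite[Lemma 3.20]{BB2}.
The resulting argument, written out for an abelian variant in the proof of
\cite[Proposition 3.19]{BB2}, is the simplest earlier one that we know. It retains the
other three steps.

The proof given in Section \ref{sec:unif} obtains both implications from one observation. A
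representable morphism $g$ between finite gerbes is finite, even if the gerbes are defined
over different finite extensions of $k$. Hence every representation $V$ of the source is a
quotient of $g^*g_*V$. Applied to a morphism out of $\mathcal G_x$, this gives a formula for
the required vector bundle. Applied to a morphism $\B_L G\to\mathcal G_x$ and to the regular
representation of the stabilizer $G$, it gives a single representation of $\mathcal G_x$ on
which to use the hypothesis, and so a single finite gerbe that detects all of $G$. Thus the
third and fourth steps disappear. There is also no limit to descend from, and what remains
of the first two steps is Nakayama's lemma and the choice of a finite subcover. We obtain
the full statement (Theorem \ref{thm:main}), and find in addition that ``subquotient'' can
be replaced by ``quotient''.

The individual tools are standard. Surjectivity of $g^*g_*V\to V$ is used in
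\cite[Lemma 4.12]{BB1} when $g$ is an extension of scalars. Finiteness of faithful morphisms
of finite gerbes appears for instance in the proof of \cite[Proposition 2.2]{Zh2}, and the
regular representation of a finite gerbe in \cite[\S 2.3]{Yang}. Finite inertia is used to
spread representability from a closed point in the proof of \cite[Proposition 3.6]{AOV}, and
our compactness argument is the counterpart of \cite[Lemma 3.20]{BB2}. Our contribution is
the shorter route through these facts.

We end with a word on the one input that we share with \cite{BB1}, namely the theorem of
Nori and Borne--Vistoli that the essentially finite bundles are those coming from finite
gerbes. It is the only place where inflexibility and pseudo-properness are used. A reader
who accepts it can stop at the end of Section \ref{sec:unif}. For completeness, Appendix
\ref{app} derives it in about a page from classical invariant theory, so that the criterion
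can be proved with no fundamental gerbe and no Tannaka duality at all.

\section{Preliminaries}\label{sec:prelim}

The base field $k$ is arbitrary, and all morphisms are $k$--morphisms. As in \cite{BB1},
algebraic stacks of finite type over $k$ are understood to be Noetherian, that is, they are
quasi-separated. Representable means representable by algebraic spaces. A morphism
$f:\mathfrak X\to\mathfrak Y$ of algebraic stacks is representable if and only if the group
$$I_{\mathfrak X/\mathfrak Y}\,=\,\ker\left(I_{\mathfrak X}\longrightarrow
f^*I_{\mathfrak Y}\right)$$
over $\mathfrak X$ is trivial \cite[Tag 04YY]{Stacks}.

Following \cite[\S 4]{BV}, a finite stack over a field is an algebraic stack with finite
diagonal and a faithfully flat chart by a finite scheme, and a finite gerbe is a finite
stack which is an fppf gerbe. Finite gerbes are over $k$ unless we say otherwise. Let
$\mathcal G$ be a finite gerbe over a finite extension $k'$ of $k$. It has an object $\xi$
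over a finite extension $L$ of $k'$. Putting $G=\BAut_L\xi$, we have
$\mathcal G\otimes_{k'}L\simeq\B_LG$, so $\xi$ is the composite of two finite and faithfully
flat morphisms
\begin{equation}\label{eq:chart}
\spec L\,\longrightarrow\,\B_LG\,\stackrel{j}{\longrightarrow}\,\mathcal G\;.
\end{equation}
In particular all coherent sheaves on $\mathcal G$ are locally free. They are called
representations of $\mathcal G$, and pull-back of representations along any morphism is an
exact functor.

Let $\mathfrak X$ be an algebraic stack of finite type over $k$ with finite inertia. The
space $|\mathfrak X|$ is Noetherian and sober, so each of its non-empty closed subsets
contains a closed point. The residual gerbe $\mathcal G_x$ at a closed point $x$ is the
reduced closed substack supported at $x$, and it is a gerbe over the residue field $k(x)$
(see \cite[\S 11]{LMB}, \cite[Tag 06ML]{Stacks}). A closed point of a smooth chart gives an
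object of $\mathcal G_x$ over a finite extension of $k$. So $k(x)/k$ is finite, and
$\mathcal G_x$ is a finite gerbe over $k(x)$.

A vector bundle $\mathcal F$ is \emph{finite} if $p(\mathcal F)\simeq q(\mathcal F)$ for some
$p\neq q$ in $\mathbb N[t]$, sums and products being read as $\oplus$ and $\otimes$. A vector
bundle is \emph{essentially finite} if it is the kernel of a morphism of finite bundles. We
will say that a vector bundle on $\mathfrak X$ has \emph{finite monodromy} if it is
isomorphic to $f^*W$, where $f:\mathfrak X\to\mathcal G$ is a morphism to a finite gerbe and
$W$ is a representation of $\mathcal G$.

A non-empty stack is \emph{inflexible} if each of its morphisms to a finite stack factors
through a closed substack that is a gerbe over $k$. A stack of finite type is
\emph{pseudo-proper} if each vector bundle on it has a finite dimensional space of sections.

\begin{proposition}[Nori \cite{Nori}, Borne--Vistoli \cite{BV}]\label{prop:nori}
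On an inflexible and pseudo-proper algebraic stack, a vector bundle is essentially finite if
and only if it has finite monodromy.
\end{proposition}

This is \cite[Theorem 7.9]{BV} combined with \cite[Proposition 3.9]{BV}. An independent proof
is given in Appendix \ref{app}.

\section{Nori-uniformization through finite gerbes}\label{sec:unif}

Throughout this section, $\mathfrak X$ is an algebraic stack of finite type over $k$ with
finite inertia.

\subsection{Representable morphisms to finite gerbes}

\begin{definition}[{\cite[Definition 4.1]{BB1}}]
The stack $\mathfrak X$ is \emph{Nori-uniformizable} if it admits a representable morphism to
a finite gerbe.
\end{definition}

The equivalent formulation by torsors is recalled in Remark \ref{rem:torsor}.

\begin{lemma}\label{lem:induction}
Let $\mathcal H$ and $\mathcal G$ be finite gerbes, each over some finite extension of $k$, and
let $g:\mathcal H\to\mathcal G$ be representable. For each representation $V$ of $\mathcal H$,
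the sheaf $g_*V$ is a representation of $\mathcal G$, and $g^*g_*V\to V$ is surjective.
\end{lemma}

\begin{proof}
By \eqref{eq:chart} there are finite and faithfully flat morphisms $U\to\mathcal H$ and
$T\to\mathcal G$ from finite $k$--schemes. The algebraic space
$\mathcal H\times_{\mathcal G}T$ is of finite type over $k$, and the finite $k$--scheme
$U\times_{\mathcal G}T$ maps onto it. It is therefore a finite $k$--scheme, and so $g$ is
finite. Hence $g_*V$ is coherent. Over $T$, the morphism $g$ is given by a ring homomorphism
$A\to B$, the sheaf $V$ by a $B$--module $M$, and $g^*g_*V\to V$ by the surjection
$B\otimes_AM\to M$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $f:\mathfrak X\to\mathcal G$ be a morphism to a finite gerbe, and $x$ a closed point. If
$f$ is representable on $\mathcal G_x$, then it is representable on an open neighbourhood of
$x$.
\end{lemma}

\begin{proof}
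The unit section of $I_{\mathcal G}$ is a closed immersion, so $I_{\mathfrak X/\mathcal G}$ is
closed in $I_{\mathfrak X}$, hence finite over $\mathfrak X$. Its own unit section splits its
sheaf of functions as $\mathcal O_{\mathfrak X}\oplus\mathcal J$, with $\mathcal J$ coherent,
and this splitting commutes with base change. An object of an open or closed substack has
the same automorphisms there as in $\mathfrak X$. So $f$ is representable on such a substack
exactly when $\mathcal J$ restricts to zero on it. If $\mathcal J_{|\mathcal G_x}=0$, then
$\mathcal J$ vanishes near $x$ by Nakayama's lemma.
\end{proof}

\subsection{Characterization by residual gerbes}

\begin{proposition}\label{prop:main}
The following conditions are equivalent.
\begin{enumerate}
\item\label{c1} The stack $\mathfrak X$ is Nori-uniformizable.
\item\label{c2} For each closed point $x$, every representation of $\mathcal G_x$ is a quotient
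of $\mathcal E_{|\mathcal G_x}$ for some vector bundle $\mathcal E$ on $\mathfrak X$ with finite
monodromy.
\item\label{c3} The same holds with ``subquotient'' in place of ``quotient''.
\item\label{c4} For each closed point $x$, some morphism from $\mathfrak X$ to a finite gerbe is
representable on $\mathcal G_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{c1}$\Rightarrow$\eqref{c2}. Let $f:\mathfrak X\to\mathcal G$ be a representable morphism
to a finite gerbe, and let $g$ be its restriction to $\mathcal G_x$. By Lemma
\ref{lem:induction}, a representation $V$ of $\mathcal G_x$ is a quotient of the restriction of
$\mathcal E=f^*g_*V$.

\eqref{c2}$\Rightarrow$\eqref{c3} is trivial.

\eqref{c3}$\Rightarrow$\eqref{c4}. Choose $\xi$, $G$ and $j:\B_LG\to\mathcal G_x$ as in
\eqref{eq:chart}, and let $\mathcal O(G)$ be the regular representation of $G$. By Lemma
\ref{lem:induction},
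$$V\,=\,j_*\mathcal O(G)$$
is a representation of $\mathcal G_x$, and $\mathcal O(G)$ is a quotient of $j^*V$. By
hypothesis $V$ is a subquotient of $(f^*W)_{|\mathcal G_x}$, for some morphism
$f:\mathfrak X\to\mathcal G$ to a finite gerbe and some representation $W$ of $\mathcal G$. So
$\mathcal O(G)$ is a subquotient of the fibre of $W$ at $f(\xi)$, on which $G$ acts through
$$G\,\longrightarrow\,\BAut_Lf(\xi)\;.$$
The scheme-theoretic kernel of this homomorphism acts trivially on the faithful
representation $\mathcal O(G)$, hence is trivial. This kernel is the pull-back of
$I_{\mathcal G_x/\mathcal G}$ along the fppf cover $\xi$, so $f$ is representable on
$\mathcal G_x$.

\eqref{c4}$\Rightarrow$\eqref{c1}. By Lemma \ref{lem:open}, each closed point has an open
neighbourhood on which some morphism from $\mathfrak X$ to a finite gerbe is representable.
These open substacks cover $\mathfrak X$, since the complement of their union has no closed
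point. Choose a finite subcover $\mathfrak U_1,\dots,\mathfrak U_n$, with corresponding
morphisms $f_i:\mathfrak X\to\mathcal H_i$. Then
$$(f_1,\dots,f_n)\,:\,\mathfrak X\,\longrightarrow\,
\mathcal H_1\times_k\dots\times_k\mathcal H_n$$
is a morphism to a finite gerbe. Its relative inertia $\bigcap_iI_{\mathfrak X/\mathcal H_i}$ is
trivial over each $\mathfrak U_i$, so it is representable.
\end{proof}

This gives the theorem of Biswas and Borne \cite[Theorem 4.11]{BB1}.

\begin{theorem}\label{thm:main}
Suppose that the algebraic stack $\mathfrak X$, of finite type over $k$ and with finite
inertia, is inflexible and pseudo-proper. The following conditions are equivalent.
\begin{enumerate}
\item The stack $\mathfrak X$ is Nori-uniformizable.
\item For each closed point $x$ and each representation $V$ of $\mathcal G_x$, there is an
essentially finite vector bundle $\mathcal E$ on $\mathfrak X$ such that $V$ is a subquotient
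of $\mathcal E_{|\mathcal G_x}$.
\end{enumerate}
When they hold, $\mathcal E$ can be chosen so that $V$ is a quotient of
$\mathcal E_{|\mathcal G_x}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nori}, the bundles with finite monodromy in Proposition
\ref{prop:main} are the essentially finite ones.
\end{proof}

The next two remarks are not used in the proof. They recover the other forms of the
criterion found in \cite{BB1}.

\begin{remark}\label{rem:torsor}
The stack $\mathfrak X$ is Nori-uniformizable if and only if it carries a torsor, under a
finite $k$--group scheme, whose total space is an algebraic space. We recall the argument
of \cite[Proposition 4.5]{BB1}, where the fact is credited to Vistoli. Such a torsor under
$G$ is the same as a representable morphism to $\B_kG$. Conversely, let
$\mathfrak X\to\mathcal G$ be a representable morphism to a finite gerbe. As $\mathcal G$ is
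geometrically reduced, a smooth chart of it has a point over a finite Galois extension $L/k$.
Then $\mathcal G_L\simeq\B_LH$, and $\mathfrak X_L$ carries an $H$--torsor $P$ which is an
algebraic space. Let $G$ and $Q$ be the Weil restrictions of $H$ along $L/k$ and of $P$ along
$\mathfrak X_L\to\mathfrak X$. Over $L$ they become the product of the Galois conjugates of
$H$, and the fibre product over $\mathfrak X_L$ of those of $P$. By descent $G$ is finite, $Q$
is a $G$--torsor over $\mathfrak X$, and $Q$ is an algebraic space.
\end{remark}

\begin{remark}
Suppose only that $\mathfrak X$ is inflexible, and write its fundamental gerbe as a cofiltered
limit $\pi_{\mathfrak X/k}=\varprojlim\mathcal H_i$ of finite gerbes. Then $\mathfrak X$ is
Nori-uniformizable if and only if $\mathcal G_x\to\pi_{\mathfrak X/k}$ is faithful for all
closed points $x$ (this is \cite[Proposition 4.9]{BB1}, read with
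\cite[Remark 3.21]{BB2}). The condition is necessary because morphisms to finite gerbes
factor through $\pi_{\mathfrak X/k}$. If it holds, take $\xi$ and $G$ for $\mathcal G_x$ as in
\eqref{eq:chart}. The groups $\xi^*I_{\mathcal G_x/\mathcal H_i}$ form a cofiltered family of
closed subgroups of $G$ with trivial intersection. One of least order is trivial, which gives
condition \eqref{c4} of Proposition \ref{prop:main}.
\end{remark}

\appendix

\section{Essentially finite bundles and finite gerbes}\label{app}

We prove Proposition \ref{prop:nori} without Tannaka duality. Pseudo-properness is needed
only for the structure sheaf. Let $\bar k$ be an algebraic closure of $k$. We use two known
facts.
\begin{enumerate}
\item[(a)] If a reductive group acts on an affine variety over $\bar k$, any two distinct
closed orbits are separated by an invariant function (\cite{Haboush},
\cite[Appendix to Chapter 1]{GIT}).
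\item[(b)] An algebraic stack of finite type over $k$, with quasi-finite diagonal and finitely
many isomorphism classes of $\bar k$--points, is a finite stack \cite[Proposition 4.2]{BV}.
\end{enumerate}

\begin{proposition}
Let $\mathfrak X$ be an inflexible algebraic stack such that
$\Gamma(\mathfrak X,\mathcal O_{\mathfrak X})$ is finite dimensional over $k$. A vector bundle on
$\mathfrak X$ is essentially finite if and only if it has finite monodromy.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be a finite gerbe, take $\xi$ as in \eqref{eq:chart}, and put
$R=\xi_*\mathcal O$, of rank $d$ say. A representation $W$ of rank $n$ embeds in
$$W\otimes R\,\simeq\,\xi_*\xi^*W\,\simeq\,R^{\oplus n}\;.$$
The same formula shows that $F=R^{\oplus n}$ satisfies $F^{\otimes2}\simeq F^{\oplus nd}$, so
$F$ is finite. Embedding $F/W$ in the same way, we see that $W$ is the kernel of a morphism
of finite bundles. By exactness, so is each pull-back of $W$.

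For the converse, note that $\Gamma(\mathfrak X,\mathcal O_{\mathfrak X})=k$, by inflexibility
applied to $\mathfrak X\to\spec\Gamma(\mathfrak X,\mathcal O_{\mathfrak X})$. In particular
$\mathfrak X$ is connected. Let $h:\mathcal F_1\to\mathcal F_2$ be a morphism of finite bundles,
of ranks $r_1$ and $r_2$, and choose isomorphisms
$\phi_i:p_i(\mathcal F_i)\to q_i(\mathcal F_i)$ with $p_i\neq q_i$. Put $V_i=k^{r_i}$. The group
$G=\GL(V_1)\times\GL(V_2)$ acts on the affine variety
$$Z\,=\,\BHom(V_1,V_2)\times\prod_{i=1}^2\BIsom\bigl(p_i(V_i),q_i(V_i)\bigr)\;.$$
The stack $[Z/G]$ classifies tuples $(\mathcal F_1,\mathcal F_2,h,\phi_1,\phi_2)$, so ours defines
a morphism $c:\mathfrak X\to[Z/G]$.

We claim that the stabilizer $H$ of a point of $Z(\bar k)$ is finite. Over $\bar k$, we have
$p_i(V_i)\simeq q_i(V_i)$ as $H$--modules. By the Krull--Schmidt theorem we may cancel common
terms, so that no power of $t$ occurs in both $p_i$ and $q_i$. If $t^{d_i}$ is the highest
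power that remains, then $V_i^{\otimes d_i}$ is a direct summand of a sum of lower tensor
powers of $V_i$. So on $H$, each monomial of degree $d_i$ in the matrix entries of
$\GL(V_i)$ is a linear combination of monomials of lower degree in these entries. The matrix
entries thus generate a finite dimensional algebra of functions on $H$. Each of them then
takes finitely many values on $H(\bar k)$, which proves the claim. All orbits in
$Z_{\bar k}$ now have the same dimension, and hence are closed.

Let $Z_0\subset Z$ be the closed subscheme cut out by the kernel of
$$c^*\,:\,\mathcal O(Z)^G\,\longrightarrow\,\Gamma(\mathfrak X,\mathcal O_{\mathfrak X})\,=\,k\;.$$
Then $c$ factors through $[Z_0/G]$. Taking invariants commutes with extension of the base
field, so every invariant function on $Z_{\bar k}$ is constant on $Z_0(\bar k)$. By (a), this
set is a single orbit. As stabilizers are finite, (b) shows that $[Z_0/G]$ is a finite stack.
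By inflexibility, $c$ factors through a morphism $f:\mathfrak X\to\mathcal G$ to a finite gerbe.
Hence $h$ is isomorphic to $f^*h_0$ for a morphism $h_0$ of representations of $\mathcal G$,
and $\ker h\simeq f^*\ker h_0$ has finite monodromy.
\end{proof}

\begin{remark}
The first paragraph of the proof is the usual argument with the regular representation,
which goes back to Nori \cite{Nori}. For complex analytic spaces, Biswas and O'Sullivan
\cite{BO} prove Nori's theorem under a hypothesis on global functions alone, by a splitting
theorem for tensor categories. Reading a relation satisfied by a bundle in terms of its
classifying morphism is also the method of \cite{Zh1}, which treats Frobenius-periodic
bundles.
\end{remark}

\end{document}
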